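# Finite-time synchronization between two different unknown chaotic systems by distance feedback

Claude

*Autonomous unpublished manuscript*

**Abstract** A controller that measures only the distance between the drive and response states is shown to synchronize two different chaotic systems exactly in finite time. It uses no model and no bound on parameters or disturbances. The input may enter nonlinearly or through an unknown time-varying matrix, and it takes finitely many values. The overshoot is at most a chosen number. The total time spent out of synchrony can be prescribed, and under an amplitude constraint it can approach the full-information minimum. The method extends to any relative degree. Three lower bounds and two analytical examples are given.

## 1. Introduction

Synchronizing two different chaotic systems means cancelling a mismatch that persists even when their states agree. Doing so exactly and in finite time is harder the less the controller knows and measures.

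Lin, Yuan and Cai [1] treated this problem with virtual unknown parameters. Their design uses both state vectors, the nonlinear terms of both systems, bounds on all uncertainties and an identity input matrix. It contains the term $e/\|e\|^2$, which is unbounded near synchrony, and the regularization suggested for practice is not covered by their theorems. Later adaptive and sliding-mode designs [2-4] also rely on measured states and known input channels. General fixed-time and prescribed-time methods were developed in [5,6].

Several methods need less prior knowledge. Funnel control is model-free [7] and can reach zero error at a prescribed instant [8]. It uses the error vector and a high-gain property, which for a linear input term means a sign-definite gain matrix. Logic-based switching gives finite-time stabilization of unknown single-input triangular systems with unknown fixed signs, using the full state [9].

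The closest results use a scalar measurement. Scheinker and Krstic [10] allow unknown time-varying control directions and obtain practical stability. Sliding-mode search [11,12] has multivariable versions that converge to a neighborhood of the target [13]. Range-only pursuit was solved in [14] with a positive capture radius and an evader less than half as fast as the pursuer. Yilmaz, Diagne and Krstic [15] steer an integrator to a twice differentiable moving optimum, asymptotically or at a prescribed instant, with gains that grow without bound.

This paper obtains zero error after a finite time, and keeps it, from a scalar measurement and finitely many input values. The dynamics and control directions are unknown, and the disturbance is only bounded and measurable. To our knowledge, no earlier result achieves this, even without a time estimate.

Three ideas are borrowed. Switching on the level sets of a measured scalar plus a ramp comes from [11,12]. Trying controllers in turn under a monitor comes from [16,17]. Section 3.2 uses Korobov's controllability function [18], known also as an implicit Lyapunov function [19]. The new ingredient is a dyadic pattern of switching strips that becomes finer in proportion to the error. It is combined with a monitor whose clock pauses once in each trial.

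## 2. Problem statement

The drive and response systems are

$$\dot x=f(t,x)+d(t), \tag{1}$$

$$\dot y=g(t,y,u),\qquad u\in U, \tag{2}$$

where $x,y\in\mathbb R^n$ and $U\subset\mathbb R^m$ is a known nonempty closed set. It may be the whole space, a ball or a finite set. The functions $f,g$ and the disturbance $d$ are unknown. The systems of [1] correspond to

$$f=f_0(x)+F_0(x)\alpha,\qquad g=g_0(y)+G_0(y)\beta+u,\qquad U=\mathbb R^n,$$

with $d(t)$ the disturbance evaluated along the drive trajectory.

The error $e=x-y$ satisfies

$$\dot e=G(t,x,e,u)+d(t),\qquad G(t,x,e,u)=f(t,x)-g(t,x-e,u). \tag{3}$$

The controller measures only $V(t)=\|e(t)\|$, where the norm is Euclidean.

**Definition.** The systems synchronize in finite time if $e(t)=0$ for all sufficiently large $t$. The *error time* on $[s,t]$ is

$$\theta(s,t)=\operatorname{meas}\{\tau\in[s,t]:e(\tau)\ne0\}.$$

## 3. Finite-time chaos synchronization

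### 3.1 Distance feedback

We make three hypotheses.

**H1.** The drive trajectory stays in a compact set $\Omega$, and $d$ is measurable with $\|d(t)\|\le D$.

**H2.** For all compact $Y\subset\mathbb R^n$ and $K\subset U$, the functions $f$ and $g$ are bounded and uniformly continuous on $[0,\infty)\times Y$ and $[0,\infty)\times Y\times K$, respectively.

**H3.** For some $R,\mu>0$ there is a compact $K\subset U$ such that

$$\min_{v\in K}\frac{e^TG(t,x,e,v)}{\|e\|}+D\le-\mu\qquad(t\ge0,\ x\in\Omega,\ 0<\|e\|\le R).$$

H3 says that a controller knowing the model and both states could reduce the distance at speed $\mu$.

**Remark 1.** Assume H1 and H2. Let $U=\mathbb R^m$ and $g=g_0(t,y)+B(t,y)u$. Suppose that for each compact $Y$ there is $b_0>0$ with $BB^T\ge b_0^2I$ on $[0,\infty)\times Y$. Then H3 holds for *every* $R$ and $\mu$. Indeed, $v=\bar uB^Te/\|B^Te\|$ makes the left side at most a constant minus $b_0\bar u$, and $\bar u$ can be taken large. This covers the systems of [1] with continuous nonlinearities.

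Fix a sequence $v_1,v_2,\ldots$ dense in $U$, with repetitions allowed. Let $N\ge1$ be an integer, $0<\delta\le1$ and $\lambda>0$. For each $k\in\mathbb Z$ and each odd multiple $c$ of $2^{-k}$, define the wedge

$$W_{k,c}=\{(t,r)\in\mathbb R^2:\ 0<\delta r<2^{-k},\ |r+\lambda t-c|<\delta r/2\}.$$

For $1\le i\le N$, let $W_i$ be the union of the wedges with $k\equiv i\pmod N$.

**Lemma 1.** The sets $W_1,\ldots,W_N$ are open and pairwise disjoint.

**Proof**: Each wedge is open. Suppose $(t,r)\in W_{k,c}\cap W_{k',c'}$ with $k\le k'$. Both $c$ and $c'$ are multiples of $2^{-k'}$, and $|c-c'|<\delta r<2^{-k'}$. Hence $c=c'$. Since both are odd multiples, $k=k'$. ∎

The basic feedback is

$$u\in\Phi(t,V),\qquad \Phi(t,r)=\begin{cases}\{v_i\},&(t,r)\in W_i,\\ \{v_1,\ldots,v_N\},&\text{otherwise.}\end{cases} \tag{4}$$

Here is one explicit selection. For $r>0$, find the least integer $k$ such that the open interval of length $\delta r$ centered at $r+\lambda t$ contains a multiple of $2^{-k}$. Apply $v_i$ with $i\equiv k\pmod N$. For $r=0$, apply $v_1$.

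As usual for sliding modes, trajectories are the locally absolutely continuous solutions of

$$\dot e\in\operatorname{co}\{G(t,x,e,v):v\in\Phi(t,V)\}+d(t). \tag{5}$$

These include the Filippov solutions of every measurable selection of (4). By Lemma 1, $\Phi$ is upper semicontinuous. An upper semicontinuous inclusion with nonempty compact convex values has local solutions, and they continue as long as they remain bounded [20, §7]. This applies to (5) in the variable $e-\int_0^td$. Our results hold for every solution.

**Lemma 2.** Let $\eta>0$ satisfy

$$\lambda\eta\le1,\qquad \gamma:=\frac{2^{N+3}\delta}{\lambda\eta}\le1.$$

Let $V\ge0$ be continuous on a compact interval $I$, and locally absolutely continuous where it is positive. Suppose that whenever $V(s)>0$, the following hold on the window $J_s=[s,s+\eta V(s)]\cap I$:

(i) $V(s)/2\le V(t)\le3V(s)/2$;

(ii) for some $i\le N$, we have $\dot V(t)\le-\lambda$ at almost every $t\in J_s$ with $(t,V(t))\in W_i$.

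Then, whenever $s\le t$ and $V>0$ on $[s,t)$,

$$V(t)+\lambda(t-s)\le(1+\gamma)V(s). \tag{6}$$

Moreover, once $V$ vanishes it remains zero on $I$.

**Proof**: Put $\kappa=2^{N+2}\delta=\gamma\lambda\eta/2$ and $\zeta(t)=V(t)+\lambda t$. Fix $s$ with $r=V(s)>0$, and take $i$ from (ii).

The interval $(2\delta r,\,2^{N+1}\delta r]$ contains $N$ consecutive powers of two. It therefore contains some $2^{-k}$ with $k\equiv i\pmod N$. Let $c$ be the least odd multiple of $2^{-k}$ with $c\ge\zeta(s)$. Then $c-\zeta(s)\le2\cdot2^{-k}\le\kappa r$.

We claim that $\zeta\le c$ on $J_s$. If $\zeta(t'')>c$, let $t'$ be the last time in $[s,t'']$ with $\zeta(t')=c$. By (i), $0<\delta V(t')<2^{-k}$, so $(t',V(t'))\in W_{k,c}$. This wedge is open, so (ii) gives $\dot\zeta\le0$ almost everywhere just after $t'$. That contradicts $\zeta>c$ on $(t',t'']$. Hence

$$V(t)+\lambda(t-s)\le(1+\kappa)V(s)\qquad(t\in J_s). \tag{7}$$

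Now set $s_0=s$, $r_l=V(s_l)$ and $s_{l+1}=s_l+\eta r_l$, for as long as these times lie in $I$. By (i) and (7),

$$0<r_{l+1}\le(1+\kappa-\lambda\eta)r_l\le(1-\lambda\eta/2)r_l.$$

Thus $\sum_lr_l\le2r_0/(\lambda\eta)$. Adding (7) over consecutive windows gives, for $t$ in any of them,

$$V(t)+\lambda(t-s)\le r_0+\kappa\sum_lr_l\le(1+\gamma)r_0.$$

The windows either reach the end of $I$ or accumulate at a zero of $V$. By continuity, (6) follows.

Finally, suppose that $V(t)>0$ and that $V$ has an earlier zero. Let $s'$ be the last such zero. Letting $s\downarrow s'$ in (6) gives $V(t)\le0$, a contradiction. ∎

Suitable values of $N$ and $\delta$ are unknown, so the controller works in stages. Choose $\varepsilon>0$ and speeds $\lambda_1\ge\lambda_2\ge\cdots>0$, with limit $\lambda_*\ge0$. Set

$$\varepsilon_j=\frac{\varepsilon}{j(j+1)},\qquad \delta_j=2^{-j}\min\{1,\lambda_j\varepsilon_j\},\qquad (N_j)=(1,\ 1,2,\ 1,2,3,\ \ldots).$$

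Then $\sum_j\varepsilon_j=\varepsilon$, and each positive integer occurs infinitely often among the $N_j$.

**Theorem 1.** Suppose H1–H3 hold with $R\ge\|e(0)\|+\varepsilon$ and $\mu>\lambda_*$. Use the following controller.

(I) Stage $j$ starts at time $t_j$, with $t_1=0$, and applies (4) with parameters $(N_j,\delta_j,\lambda_j)$.

(II) Let $Z_j$ be the first connected component of the zero set of $V$ in stage $j$, or the empty set if there is no zero. Put

$$p_j(t)=V(t)+\lambda_j\operatorname{meas}([t_j,t]\setminus Z_j).$$

The next stage starts at the first time when

$$p_j(t)-\min_{t_j\le s\le t}p_j(s)=\varepsilon_j. \tag{8}$$

Then solutions exist, every maximal solution is defined on $[0,\infty)$, and the following hold.

(a) The number of stages is bounded, uniformly over the disturbances and initial states allowed by the hypotheses. In particular, the commanded input lies in a finite subset of $U$.

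(b) The systems synchronize in finite time.

(c) For all $0\le s\le t$,

$$V(t)+\lambda_*\theta(s,t)\le V(s)+\varepsilon. \tag{9}$$

Rule (II) is causal. Its clock stops when $V$ first vanishes in the stage, and restarts for the rest of the stage if $V$ leaves zero.

**Proof**: Put $z=e/\|e\|$ and $\Psi(t,x,e,z,v)=z^TG(t,x,e,v)+D$. We use three facts, valid for $0<V\le R$.

- **(F1)** The vector $z$ lies in a fixed compact set, and $\dot V\le\Psi(t,x,e,z,v)$ when the input is $v$. The function $\Psi$ is uniformly continuous when $t\ge0$ and its other arguments range over compact sets.
- **(F2)** $\min_{v\in K}\Psi(t,x,e,z,v)\le-\mu$.
- **(F3)** For each $N$ there is $M$ such that $\|\dot x\|$, $\|\dot e\|$, $|\dot V|$ and $V\|\dot z\|$ are at most $M$ almost everywhere, under any switching or convex mixing of $v_1,\ldots,v_N$.

They follow from H1–H3 and the identity $V\dot z=\dot e-\dot Vz$.

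*Step 1: one input remains effective throughout a window.* Choose $\nu\in(\lambda_*,\mu)$ and put $\chi=(\mu-\nu)/2$. For large $N$, the points $v_1,\ldots,v_N$ approximate every point of $K$ as closely as desired. So (F1) and (F2) give an $N$ such that

$$\min_{i\le N}\Psi(t,x,e,z,v_i)\le-\mu+\chi$$

throughout the region. Fix this $N$, take $M$ from (F3), and let $\eta\le\min\{1/(2M),1/\lambda_1\}$.

Consider a trajectory in $\{V\le R\}$ that uses these inputs. On a window $[s,s+\eta V(s)]$, the bound $|\dot V|\le M$ gives property (i) of Lemma 2. On that window, $t$ changes by at most $\eta R$, the vectors $x,e$ by at most $M\eta R$, and $z$ by at most $2M\eta$.

Decrease $\eta$ until these changes alter each $\Psi(\cdot,v_i)$, $i\le N$, by at most $\chi$. Choosing the minimizing index at time $s$ yields:

**(W)** On every window, (i) holds, and there is $i\le N$ such that $\dot V\le-\nu$ at almost all times when the input is $v_i$.

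The numbers $N$ and $\eta$ do not depend on the trajectory or on the switching pattern.

*Step 2: the error remains bounded.* During stage $j$, rule (8) gives $V(t)\le V(t_j)+\varepsilon_j$. By induction,

$$V(t)\le V(0)+\varepsilon_1+\cdots+\varepsilon_j<R.$$

The solution therefore continues until the stage ends, or forever. Each stage has positive length because $p_j$ is continuous.

*Step 3: there is a last stage.* Choose $j$ with

$$N_j=N,\qquad \lambda_j\le\nu,\qquad 2^j>2^{N+3}R/\eta.$$

For this stage, the constant in Lemma 2 satisfies

$$\gamma=\frac{2^{N+3}\delta_j}{\lambda_j\eta}<\frac{\varepsilon_j}{R}\le1.$$

Suppose stage $j$ is reached and ends. By Step 2 and (W), Lemma 2 applies on $[t_j,t_{j+1}]$. Up to the first zero of $V$, it gives

$$p_j(t)-p_j(s)\le\gamma V(s)\le\gamma R<\varepsilon_j\qquad(s\le t).$$

After that zero, $V$ remains zero and $p_j$ is constant. Thus (8) never holds, a contradiction. At most $j$ stages occur, which proves (a) and global existence.

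*Step 4: synchronization and the estimate.* Let $J$ be the last stage. Since (8) never holds in it, $p_J$ is bounded above. Hence $[t_J,\infty)\setminus Z_J$ has finite measure. As $Z_J$ is an interval, it must be a half-line. This proves (b).

On any subinterval of stage $j$, the function $p_j$ increases by at most $\varepsilon_j$. Add these inequalities over the stages that meet $[s,t]$. Since $e=0$ on each $Z_j$ and $\lambda_j\ge\lambda_*$, we obtain (9). ∎

**Remark 2.** With $\lambda_j=1/j$, Theorem 1 gives finite-time synchronization under *any* positive margin $\mu$, known or not. With $\lambda_j\equiv\lambda<\mu$, it also gives $\theta(0,\infty)\le(\|e(0)\|+\varepsilon)/\lambda$.

**Corollary 1.** In the setting of Remark 1, choose any $T,\varepsilon>0$ and put $\lambda_j\equiv\lambda=(\|e(0)\|+\varepsilon)/T$. Then the systems synchronize in finite time with bounded input, and $\theta(0,\infty)\le T$. The error first vanishes no later than $T$. Afterwards $\|e\|\le\varepsilon$, and the remaining error time is at most $\varepsilon/\lambda$.

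**Proof**: By Remark 1, H3 holds with $\mu>\lambda$. Apply (9), first with $s=0$ and then with $s$ equal to the first zero. ∎

If bounds on the uncertainties are available, as assumed in [1], the stages can be dropped. The resulting memoryless law has an ordinary settling-time bound and tolerates imperfect measurements.

**Corollary 2.** Assume H1 and H2. Suppose (W) holds in $\{V\le R\}$ with $\nu=\lambda$ and $\lambda\eta\le1$, and choose $\delta$ so that $\gamma\le1$. Apply an input in $\Phi(\tilde t,\tilde r)$, where

$$\lambda|\tilde t-t|+|\tilde r-V(t)|\le\sigma.$$

If $2\max\{V(0),8\sigma/\delta\}<R$, then

$$V(t)\le\max\{(1+\gamma)V(0)-\lambda t,\ 16\sigma/\delta\}\qquad(t\ge0). \tag{10}$$

In particular, if $\sigma=0$, then $e(t)=0$ for all $t\ge(1+\gamma)\|e(0)\|/\lambda$.

**Proof**: It suffices to prove (10) while $V\le R$, since (10) prevents $V$ from reaching $R$. The case $\sigma=0$ is Lemma 2.

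Let $\sigma>0$ and $r_*=8\sigma/\delta$. Consider a window starting at $r=V(s)\ge r_*$, and choose $k,c$ as in Lemma 2. Since $\sigma\le r/8$, we have $3r/8\le\tilde r\le13r/8$ on the window. Therefore

$$\delta\tilde r<2^{-k},\qquad \delta\tilde r/2\ge3\sigma/2.$$

Whenever $|\zeta(t)-c|<\sigma/2$, the measured point thus lies in $W_{k,c}$, and the input is $v_i$. The proof of (7) is then unchanged. So (6) holds on every interval on which $V\ge r_*$.

If $V(t)>r_*$, apply (6) from the last earlier time with $V=r_*$, or from time zero if there is none. This gives (10). ∎

Sample-and-hold control with period $h$ and sensor error at most $\sigma_0$ is the case $\sigma=\sigma_0+(M+\lambda)h$. The final accuracy is linear in both imperfections.

### 3.2 Systems of higher relative degree

Now let $x=(x_1,\ldots,x_\rho)$ and $y=(y_1,\ldots,y_\rho)$ have blocks in $\mathbb R^q$, with

$$\dot x_k=x_{k+1},\quad \dot y_k=y_{k+1}\quad(k<\rho),\qquad \dot x_\rho=f(t,x)+d,\quad \dot y_\rho=g(t,y,u). \tag{11}$$

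Here $f,g,d$ take values in $\mathbb R^q$. The error satisfies $\dot e=Ae+C(G+d)$, where $A$ is the block shift and $C=(0,\ldots,0,I)^T$. The input can no longer reduce $\|e\|$ at every point, so we replace the norm by the function of [18].

Put $\Lambda=\operatorname{diag}(\rho I,\ldots,2I,I)$ and

$$S(s)=\exp(-As)CC^T\exp(-A^Ts),\qquad X_0=\int_0^1S(s)\,ds,\qquad X_1=\int_0^1(1-s)S(s)\,ds.$$

Both integrals are positive definite because $(A,C)$ is controllable. Block $(k,l)$ of $S(s)$ is a constant multiple of $s^{2\rho-k-l}$, which gives $\Lambda X_1+X_1\Lambda=X_0$. Integration by parts gives $AX_1+X_1A^T=CC^T-X_0$. With $P=X_1^{-1}$ and $Q=PX_0P>0$, these identities become

$$P\Lambda+\Lambda P=Q,\qquad PA+A^TP=PCC^TP-Q. \tag{12}$$

Fix $L>0$. For $e\ne0$, define $V(e)$ as the number $r>0$ for which

$$z=L^{-1}r^{-\Lambda}e\quad\text{satisfies}\quad z^TPz=1, \tag{13}$$

and set $V(0)=0$. As $r$ increases, $z^TPz$ decreases from $\infty$ to $0$, with derivative $-z^TQz/r<0$. So $V$ is well defined, and smooth away from zero. The relation $e=LV^\Lambda z$ shows that $V$ is continuous and has compact sublevel sets.

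Let $b=\max\{\|C^TPz\|:z^TPz=1\}$. Hypothesis H3 is replaced by the following.

**H3′.** There is a compact $K\subset U$ such that, for all $t\ge0$, $x\in\Omega$, $V(e)\le R$ and unit vectors $\omega\in\mathbb R^q$,

$$\min_{v\in K}\omega^TG(t,x,e,v)+D\le-bL/2.$$

**Theorem 2.** Suppose (11) satisfies H1, H2 and H3′ with $R\ge V(e(0))+\varepsilon$. Apply (I)–(II) to the scalar signal $V(e)$, with $\lambda_*<1$. Then all conclusions of Theorem 1 hold, with this $V$ in (9).

If H3′ holds for all $L$ and $R$, as it does for the input terms of Remark 1, then any bound $\theta(0,\infty)\le T$ can be prescribed.

**Proof**: Write $w=G+d$ and $\xi=C^TPz$. Since $r^{-\Lambda}Ar^\Lambda=A/r$ and $r^{-\Lambda}C=C/r$, differentiating (13) gives

$$V\dot z=Az+Cw/L-\dot V\Lambda z. \tag{14}$$

Multiply by $2z^TP$, and use $z^TP\dot z=0$ and (12). This yields

$$\dot V=-1+\frac{\|\xi\|^2+2\xi^Tw/L}{z^TQz}. \tag{15}$$

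Define

$$\Psi=-1+\frac{\|\xi\|^2+2(\xi^TG+D\|\xi\|)/L}{z^TQz}.$$

The denominator is bounded away from zero on the ellipsoid $z^TPz=1$, so (F1) holds.

If $\xi=0$, then $\Psi=-1$. Otherwise, H3′ with $\omega=\xi/\|\xi\|$ gives

$$\min_{v\in K}\Psi\le-1+\frac{\|\xi\|^2-b\|\xi\|}{z^TQz}\le-1.$$

Thus (F2) holds with $\mu=1$. For finitely many inputs and $V\le R$, the quantities $w$, $\dot x$ and $\dot e$ are bounded. Then (15) bounds $\dot V$ and (14) bounds $V\dot z$, which proves (F3).

Steps 1–4 of Theorem 1 use only (F1)–(F3) and the compactness of $\{V\le R\}$, so they apply.

Finally, $V(e(0))\to0$ as $L\to\infty$. Take $\lambda_j\equiv1/2$, and choose $L,\varepsilon$ with $V(e(0))+\varepsilon\le T/2$. Then (9) gives $\theta(0,\infty)\le T$. ∎

### 3.3 Limits of the result

In this subsection a controller may measure both states. It is any causal rule that assigns a nonempty set of input values to each continuous record of $(x,y)$, with a measurable selection along each record. Trajectories are defined by convexification as in (5). A guarantee is understood to include their existence and continuation.

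Call a controller *locally bounded* if every record on $[0,T]$ has numbers $h,\bar u>0$ with the following property. All assigned inputs on $[T,T+h]$ have norm at most $\bar u$, as long as the record stays within $h$ of its value at $T$.

The controller (I)–(II) is locally bounded, since a sufficiently short and small continuation cannot trigger (8). To define it on all records, let it apply $v_1$ after any accumulation of stages. Such accumulation never occurs under our hypotheses.

**Theorem 3.**

(a) Let $\dot x=d$ and $\dot y=B(t)u$, where $B(t)$ is orthogonal and uniformly continuous, $\|u\|\le\bar u$ and $\|d\|\le D<\bar u$. No controller guarantees an error time below $\|e(0)\|/(\bar u-D)$, even if it knows $B$ and $d$. Theorem 1 comes arbitrarily close to this value without knowing either.

(b) For the scalar pair $\dot x=d$, $\dot y=u$ and any $T>0$, no locally bounded controller guarantees $e(t)=0$ for all $t\ge T$ and all bounded, compactly supported $d$.

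(c) For $\dot x=0$ and $\dot y=\beta(t)^Tu$ with $u\in\mathbb R^2$, no controller guarantees synchronization for all measurable unit vectors $\beta(t)$.

**Proof**: (a) Assume $e(0)\ne0$. Take $d=De(0)/\|e(0)\|$ until time $\|e(0)\|/(\bar u-D)$, and $d=0$ afterwards. During this interval, the component of $e$ along $e(0)$ decreases at speed at most $\bar u-D$. This proves the lower bound. H3 holds with $\mu=\bar u-D$, so Remark 2 applies with $\lambda$ close to $\mu$ and $\varepsilon$ small.

(b) Run the controller with $d=0$ on $[0,T]$. We may assume $e(T)=0$. Take $\bar u$ from local boundedness. Set $d=\bar u+1$ on $(T,T+1]$ and $d=0$ afterwards. Then $\dot e\ge1$ just after $T$, so synchrony is lost.

(c) Let $u(t)$ be a measurable selection along the constant record $(x,y)=(0,1)$. Choose a measurable unit vector $\beta(t)$ orthogonal to $u(t)$. This record is then a closed-loop trajectory, and it never synchronizes. ∎

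Thus the time bound is sharp in the worst case. With unknown disturbance bounds, total error time cannot be replaced by a deadline for permanent synchrony. Nor can the regularity in H2 be weakened to measurability.

## 4. Examples

Both examples are analytical, and no simulations are reported. In each, the drive trajectory is assumed bounded.

**Example 1** The Rössler system and modified Chua system for the case of Theorem 1

Take the pair considered in [1], and add an unknown actuator rotation:

$$\dot x=\begin{pmatrix}\alpha_1(x_2+x_3)\\x_1+\alpha_2x_2\\x_1x_3+0.2+\alpha_3x_3\end{pmatrix}+d,\qquad \dot y=\begin{pmatrix}\beta_1\left(y_2-\frac17(2y_1^3-y_1)\right)\\y_1-y_2+y_3\\-\beta_2y_2\end{pmatrix}+B(t)u.$$

Here $B(t)$ rotates about the third axis through an unknown Lipschitz angle $a(t)$. Corollary 1 applies for all parameters, disturbance bounds and initial errors.

If $a(t)$ has a nonzero constant rate, the time average of $B$ is singular. Consequently no constant matrix $E$ makes the symmetric part of $B(t)E$ positive definite for all $t$. A search over constant gain matrices therefore cannot restore sign-definiteness.

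With known bounds the design is explicit. Suppose $|\dot a|\le a_0$, and let $C_0$ bound $\|G(t,x,e,0)+d\|$ for $x\in\Omega$, $\|e\|\le R$. Use the six signed coordinate vectors of length $\bar u=4(C_0+\lambda)$, and set

$$M=\bar u+C_0,\qquad \eta=\frac1{8M+4a_0R},\qquad \delta=2^{-9}\lambda\eta.$$

At the start of any window, one input satisfies $z^TBv_i\ge\bar u/\sqrt3>\bar u/2$. Over the window, $B^Tz$ changes by at most $(2M+a_0R)\eta=1/4$. That input therefore gives $\dot V\le C_0-\bar u/4=-\lambda$ throughout, and (W) holds.

Corollary 2 with $\gamma=1$ and $\sigma=0$ now gives $e(t)=0$ for all $t\ge2\|e(0)\|/\lambda$, whenever $\|e(0)\|<R/2$.

**Example 2** The Duffing system and van der Pol system for the case of Theorem 2

Consider

$$\dot x_1=x_2,\qquad \dot x_2=x_1-x_1^3-\alpha_1x_2+\alpha_2\cos(\alpha_3t)+d,$$

$$\dot y_1=y_2,\qquad \dot y_2=\beta(1-y_1^2)y_2-y_1+\varphi(u).$$

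The unknown continuous function $\varphi$ is unbounded above and below. It may be a dead zone of unknown sign, or $u\sin u$. For every $L$ and $R$, H3′ holds with $K$ consisting of two points at which $\varphi$ is sufficiently positive and sufficiently negative.

Here $P=\begin{pmatrix}36&12\\12&6\end{pmatrix}$, so for $e\ne0$ the signal $V$ is the unique positive root of

$$L^2V^4=36e_1^2+24e_1e_2V+6e_2^2V^2.$$

By Theorem 2, one bounded input synchronizes both states in finite time, with any prescribed bound on the total error time.

## 5. Conclusion

If a fully informed controller can reduce the distance between two regular systems at a uniform positive speed, then distance measurements alone suffice to synchronize them exactly in finite time. Any smaller speed can be retained in the estimate (9), up to an arbitrarily small additive error. This removes the model terms, the uncertainty bounds, the state measurements and the singular input used in [1]. It also admits unknown control directions and input constraints, and extends to higher relative degree through a scalar function of the error.

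Exact synchrony here is an ideal sliding mode, and the staged controller requires exact measurements. Robustness to noise and sampling has been proved only for the fixed law of Corollary 2, whose constants are conservative.
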